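\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Convex Bodies Are Completely Mixable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distribution on $\R^d$ is \emph{$n$-completely mixable} if $n$ random vectors with that distribution can be coupled so that their sum is constant. Wang \cite{wang} asked whether the uniform distribution on a convex set is always completely mixable, and whether every absolutely continuous distribution on a bounded interval is $n$-completely mixable for all large $n$. We answer both questions affirmatively. The uniform distribution on any convex body in $\R^d$ is $n$-completely mixable for every $n\ge Cd$, where $C$ is an absolute constant. This is the optimal order, since a simplex needs $d+1$ points. Our proofs resemble the way in which Colonel Blotto equilibria are built: the sum constraint is first met in expectation, and is then enforced exactly.
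\end{abstract}

\section{Introduction}

Random variables with prescribed marginals and a constant sum have been studied at least since the work of Gaffke and R\"uschendorf in 1981 \cite{gr}. They give the best possible variance reduction in simulation, they describe extremal dependence in risk theory, and they serve as equilibrium strategies in games with a fixed budget.

The problem is easy to pose. We are given a distribution $\mu$ on $\R^d$ and an integer $n$. We must find random vectors $X_1,\dots,X_n$, each distributed as $\mu$, such that $X_1+\dots+X_n$ is almost surely constant. If this can be done, $\mu$ is called $n$-completely mixable \cite{ww11}, or \emph{$n$-mixable} for short.

Symmetry makes the task easy. If $X$ is uniform on a body that is symmetric about the origin, then $(X,-X)$ solves the problem for $n=2$. Without symmetry there are real obstructions.\footnote{Let $\mu$ have mean zero and let its support be a convex body $K$. If $X_1+\dots+X_n=0$, then $-X_1$ is a sum of $n-1$ points of $K$, and so $-K\subseteq(n-1)K$. For a simplex this forces $n\ge d+1$.} On the real line, mixability is known for densities that are monotone with a moderate mean, concave, or bounded away from zero \cite{ww11,pww12,pww13}. These results are specific to one dimension, and they need the density to have a particular shape. Two of the problems in Wang's survey \cite{wang} ask what happens beyond them:
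\begin{enumerate}
\item[(Q1)] Is the uniform distribution on a convex set in $\R^d$ necessarily completely mixable?
\item[(Q2)] Is every absolutely continuous distribution on a bounded interval $n$-mixable for all sufficiently large $n$?
\end{enumerate}
We know of no earlier answer to either question.

\subsection{Our Contributions}

We settle both questions, and we determine the order of the number of points needed in (Q1).
\begin{enumerate}
\item The uniform distribution on any convex body in $\R^d$ is $n$-mixable for every $n\ge Cd$, where $C$ is an absolute constant (Theorem~\ref{thm:convex}). This is our main result. The bound does not depend on the body, and it is optimal up to the value of $C$ (Proposition~\ref{prop:simplex}). It is a special case of a theorem on log-concave distributions (Theorem~\ref{thm:logconcave}).

\item Every compactly supported distribution on $\R^d$ with a nonzero absolutely continuous part is $n$-mixable for all large $n$ (Theorem~\ref{thm:general}). It is even enough that some convolution power has such a part. The case $d=1$ answers (Q2).
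\end{enumerate}
We do not determine the best constant $C$, and the one we prove is very large. Our proofs use duality and do not provide a sampling algorithm.

\subsection{Motivation}

Constant-sum couplings of vectors arise in several settings.
\begin{description}
\item[Simulation:] Antithetic sampling \cite{hm} uses dependent samples to reduce variance. A constant-sum coupling gives an estimator that is unbiased for every integrand and exact for every affine one.

\item[Quadrature:] By a theorem of Seymour and Zaslavsky \cite{sz}, finitely many continuous functions on a path-connected space can be integrated exactly by an equal-weight rule. Corollary~\ref{cor:quadrature} gives such rules in which every node is also uniformly distributed.

\item[Games:] A player who divides $d$ resources among $n$ identical contests must choose $n$ vectors with a fixed sum. Mixability turns a strategy that meets the budgets on average, as in Myerson's electoral model \cite{myerson}, into one that always meets them.

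\item[Optimal transport:] In multi-marginal transport with the repulsive harmonic cost \cite{dgn}, one minimizes the variance of $X_1+\dots+X_n$. The minimum is zero exactly when $\mu$ is $n$-mixable.
\end{description}

\subsection{Proof overview}

Our approach resembles the method of Boix-Adser\`a, Edelman and Jayanti \cite{bej} for the multiplayer Colonel Blotto game. They solve a relaxed game in which the budget holds in expectation, and then make it hold exactly. For the second step they use the Dirichlet distribution, which is the law of independent Gamma variables conditioned on their sum, and the squared coordinates of a rotated sphere. The rotation argument handles simplices (Section~\ref{sec:simplex}). A general convex body has no symmetry to exploit, so we relax and then enforce the sum constraint in the dual problem.

The dual problem supplies a cost function $f$. It asks for $n$ points with sum zero whose average cost is at most the mean of $f$. In the relaxed problem we find a mean-zero distribution that lives where $f$, after subtracting an affine function, is nonpositive. We draw most of the points from it independently. Their sum misses zero by about $\sqrt{nd}$, and they leave a surplus in cost. The remaining points must cancel the error exactly. Since they are a small fraction of the total, each of them may cost a large constant times the average.

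For these points we take independent samples conditioned on their sum. The main difficulty is that in high dimension conditioning can multiply a marginal density by an unbounded factor. Log-concavity bounds this factor by $e^{\delta+\ip{\xi}{x}}$ for some number $\delta$ and vector $\xi$. An entropy inequality shows that $|\xi|\le\frac12$, and a telescoping sum shows that $\delta$ is bounded for a suitable number of samples. Finally, we trim the body in advance so that the cost cannot concentrate in any half-space. This makes the factor $e^{\ip{\xi}{x}}$ harmless for every $\xi$ at once.

\subsection{Qualitative discussion of theorems}

For convex bodies (by Theorem~\ref{thm:convex}):
\begin{enumerate}
\item The number of points needed is bounded in terms of the dimension alone. Corners, facets and curvature play no role.
\item Up to a constant factor, no body needs more points than a simplex.
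\end{enumerate}
For general distributions (by Theorem~\ref{thm:general}):
\begin{enumerate}
\item The shape of the density affects only how many points are needed. The density may be unbounded, and it may vanish on large sets.
\item An arbitrarily small absolutely continuous part is enough to remove the arithmetic obstructions created by atoms.
\end{enumerate}

\subsection{Prior work}

\begin{table}[h]\small\centering
\begin{tabular}{llcl}\hline
 & Distribution & Any dimension & Number of points\\\hline
Gaffke \& R\"uschendorf \cite{gr} & uniform on an interval & & $n\ge2$\\
R\"uschendorf \& Uckelmann \cite{ru} & symmetric unimodal density & & $n\ge2$\\
Wang \& Wang \cite{ww11} & monotone density & & set by the mean\\
Puccetti et al.\ \cite{pww12} & concave density & & $n\ge3$\\
Puccetti et al.\ \cite{pww13} & density $\ge c$ on $[0,1]$ & & $n\ge3/c$\\
\textbf{Theorem~\ref{thm:convex}} & \textbf{uniform on a convex body} & \checkmark & $n\ge Cd$\\
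\textbf{Theorem~\ref{thm:general}} & \textbf{bounded, not singular} & \checkmark & all large $n$\\\hline
\end{tabular}
\caption{Sufficient conditions for $n$-mixability. Multivariate examples that come from symmetry or from a product structure are not listed.}
\end{table}

The first constructions were explicit and relied on symmetry \cite{gr,ru}. Wang and Wang \cite{ww11} named the problem. They showed that a monotone density on $[0,1]$ is $n$-mixable exactly when its mean lies in $[1/n,1-1/n]$, and later extended this to unequal marginals \cite{ww16}. Puccetti, Wang and Wang treated concave densities \cite{pww12} and densities that are bounded below \cite{pww13}. The last of these is the closest earlier result to (Q2), and it answers the question for continuous positive densities on a compact interval.

In game theory, such couplings go back to the earliest solutions of the Colonel Blotto game; see \cite{bej} for the history. Perchet, Rigollet and Le~Gouic \cite{prl} studied the two-player game through the theory of mixability. Couplings built from the sphere also appear in the study of rank correlation matrices, where Wang and Zhang \cite{wz} recently determined the dimensions in which every correlation matrix can be realized.

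Several of our tools are borrowed. Lemma~\ref{lem:duality} is a simple case of duality for marginal problems \cite{kellerer}. Lemma~\ref{lem:soft} is the optimality condition of quantile regression \cite{kb}. Reserving a small part of a structure to cancel a leftover error is the absorbing method of combinatorics \cite{rrs}. The facts that we need about log-concave distributions are listed in Proposition~\ref{prop:facts}.

\subsection{Organization of paper}

Section~\ref{sec:convex} derives a sufficient condition for mixability and applies it to convex bodies. Section~\ref{sec:general} applies the same condition to general distributions. Section~\ref{sec:remarks} lists open problems, and the appendix contains some one-dimensional estimates.

\section{Mixing convex bodies}\label{sec:convex}

We begin with the definitions and the statements of the results. Throughout, $|\cdot|$ is the Euclidean norm, $u_+=\max(u,0)$ and $u_-=\max(-u,0)$.

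\begin{definition}
A probability measure $\mu$ on $\R^d$ is \emph{$n$-mixable} if there are random vectors $X_1,\dots,X_n$, each with law $\mu$, whose sum is almost surely constant. It is \emph{isotropic} if it has mean zero and identity covariance. Its \emph{radius} is the largest value of $|x|$ on its support.
\end{definition}

Mixability is invariant under invertible affine maps. We may therefore take a compactly supported measure to be isotropic whenever its support does not lie in a hyperplane.

\begin{theorem}\label{thm:convex}
The uniform distribution on any convex body in $\R^d$ is $n$-mixable for every $n\ge10^{32}d$.
\end{theorem}

This is a special case of our second theorem.

\begin{theorem}\label{thm:logconcave}
Let $\mu$ be an isotropic log-concave probability measure on $\R^d$ with finite radius $D$. Then $\mu$ is $n$-mixable for every $n\ge\max(10^{32}d,\,10^{16}D)$.
\end{theorem}

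The linear dependence on $d$ cannot be improved.

\begin{proposition}\label{prop:simplex}
The uniform distribution on a $d$-dimensional simplex is $n$-mixable if and only if $n\ge d+1$.
\end{proposition}

In Section~\ref{sec:soft} we solve the relaxed problem, and in Section~\ref{sec:sufficient} we derive from it a sufficient condition for mixability. Section~\ref{sec:simplex} proves Proposition~\ref{prop:simplex}, and Sections~\ref{sec:logconcave} and~\ref{sec:claims} prove the two theorems. In Sections~\ref{sec:soft} and~\ref{sec:sufficient}, $\mu$ is any isotropic measure with compact support $S$ and radius $D$.

\subsection{Mixing in expectation}\label{sec:soft}

We first pass to the dual problem.

\begin{lemma}\label{lem:duality}
Suppose that for every continuous $f:S\to\R$ there are $x_1,\dots,x_n\in S$ with
\[
\sum_{i=1}^nx_i=0\qquad\text{and}\qquad\sum_{i=1}^nf(x_i)\le n\int f\,d\mu .
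\]
Then $\mu$ is $n$-mixable.
\end{lemma}

\begin{proof}
The set $T$ of zero-sum tuples in $S^n$ is compact and nonempty. To each probability measure on $T$ associate the average of its $n$ marginals. These averages form a convex and weakly compact set of measures on $S$. If $\mu$ were outside this set, the Hahn--Banach theorem would give a continuous $f$ with $\int f\,d\mu<\frac1n\sum_if(x_i)$ for all $x\in T$, contrary to the hypothesis. So some random element of $T$ has average marginal $\mu$. After a uniformly random permutation, each of its coordinates has law $\mu$.
\end{proof}

If the sum only has to vanish in expectation, we can do better than the average cost, even with a bounded density.

\begin{lemma}\label{lem:soft}
For every continuous $f:S\to\R$ there are an affine function $\ell$ and a measurable $h:S\to[0,4]$ such that, with $g=f-\ell$,
\begin{enumerate}
\item[(a)] $h=0$ where $g>0$, and $h=4$ where $g<0$;
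\item[(b)] $\nu=h\mu$ is a probability measure with mean zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an affine $\ell$ that minimizes
\[
F(\ell)=\int\big[(f-\ell)_++3(f-\ell)_-\big]\,d\mu .
\]
A minimizer exists, because $F(\ell)\ge\|\ell\|_{L^1(\mu)}-\|f\|_{L^1(\mu)}$ and the $L^1(\mu)$ norm is a norm on affine functions. Let $\mathcal H$ be the set of measurable $h:S\to[0,4]$ that satisfy (a). It is convex and weak-$*$ compact. Hence
\[
V=\Big\{\int(1-h(x))\,(1,x)\,d\mu(x):h\in\mathcal H\Big\}\subset\R^{d+1}
\]
is convex and compact. Statement (b) for some $h\in\mathcal H$ is equivalent to $0\in V$.

Suppose that $0\notin V$. Then there is an affine $\ell'$ with $\int(1-h)\ell'\,d\mu>0$ for all $h\in\mathcal H$. The subdifferential of $u\mapsto u_++3u_-$ at $g(x)$ consists of the values $1-h(x)$ allowed by (a). So the right derivative of $\tau\mapsto F(\ell+\tau\ell')$ at zero is
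\[
\max_{h\in\mathcal H}\Big(-\int(1-h)\ell'\,d\mu\Big)<0 .
\]
This contradicts the choice of $\ell$.
\end{proof}

\subsection{Sufficient conditions for mixability}\label{sec:sufficient}

Independent samples from $\nu$ are cheap, but their sum is not exactly zero. The following property says that an error of this kind can be cancelled at a bounded price.

\begin{definition}
The measure $\mu$ is \emph{$(m,t,b)$-absorbing} if, for every continuous $g:S\to[0,\infty)$ and every $s\in\R^d$ with $|s|\le t$, there are $x_1,\dots,x_m\in S$ with
\[
\sum_{i=1}^mx_i=s\qquad\text{and}\qquad\sum_{i=1}^mg(x_i)\le b\int g\,d\mu .
\]
\end{definition}

It is enough to check this when $\int g\,d\mu=1$. Indeed, if the integral vanishes then $g=0$ on $S$, and we may use the points obtained for the constant function $1$.

\begin{lemma}\label{lem:sufficient}
Suppose that $\mu$ is $(m,t,b)$-absorbing, where
\[
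m\le n/2,\qquad b\le n,\qquad t\ge D+\sqrt{8nd}.
\]
Then $\mu$ is $n$-mixable.
\end{lemma}

\begin{proof}
Let $f$ be continuous, and take $\ell$, $g$ and $\nu$ from Lemma~\ref{lem:soft}. Every zero-sum tuple satisfies $\sum_i\ell(x_i)=n\ell(0)=n\int\ell\,d\mu$. By Lemma~\ref{lem:duality}, it therefore suffices to find a zero-sum tuple with $\sum_ig(x_i)\le n\int g\,d\mu$.

\textit{The first $N=n-m$ points}: Let $Y_1,\dots,Y_N$ be independent with law $\nu$, and let $A$ be the event $|\sum_iY_i|\le t$. Since $\nu\le4\mu$ and $\nu$ has mean zero, the sum of any $N-1$ of the $Y_i$ has second moment at most $4nd$. By Markov's inequality, its norm is at most $\sqrt{8nd}$ with probability at least $\frac12$. As $|Y_i|\le D$, we obtain $\PP(A\mid Y_i)\ge\frac12$ almost surely. Now $g(Y_i)\le0$ almost surely, and $\int g\,d\nu=-4\int g_-\,d\mu$. Hence
\[
\E\Big[\one_A\sum_{i=1}^Ng(Y_i)\Big]\le\frac N2\int g\,d\nu=-2N\int g_-\,d\mu\le-n\int g_-\,d\mu .
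\]
The left side is nonpositive, so dividing it by $\PP(A)$ does not increase it. It follows that there are $y_1,\dots,y_N\in S$ with
\[
\Big|\sum_iy_i\Big|\le t\qquad\text{and}\qquad\sum_ig(y_i)\le-n\int g_-\,d\mu .
\]

\textit{The last $m$ points}: Apply the absorbing property to $g_+$ and $s=-\sum_iy_i$. It gives $m$ points with sum $s$ on which the total of $g$ is at most $n\int g_+\,d\mu$. Together with the $y_i$, they form the required tuple.
\end{proof}

\subsection{Couplings for simplices (Proposition~\ref{prop:simplex})}\label{sec:simplex}

The construction here is a complex version of the rotation argument of \cite{bej}.

\begin{proof}[Proof of Proposition~\ref{prop:simplex}]
Take the simplex of probability vectors in $\R^{d+1}$. In a constant-sum coupling, every coordinate of the sum equals $n/(d+1)$. A coordinate of $X_1$ can be arbitrarily close to $1$, and the other points have nonnegative coordinates. So $n\ge d+1$.

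Conversely, let $n\ge d+1$, let $\zeta$ be a primitive $n$th root of unity, and put
\[
u_i=\frac{1}{\sqrt{d+1}}\,(1,\zeta^i,\dots,\zeta^{di})\in\C^{d+1},\qquad i=1,\dots,n .
\]
These are unit vectors with $\sum_iu_iu_i^*=\frac n{d+1}I$. Let $W$ be a Haar-random unitary matrix, and let $X_i$ be the vector of squared moduli of the coordinates of $Wu_i$. Since $Wu_i$ is uniform on the unit sphere of $\C^{d+1}$, the vector $X_i$ is uniform on the simplex. The sum $\sum_iX_i$ is the diagonal of $W(\sum_iu_iu_i^*)W^*=\frac n{d+1}I$, which is constant.
\end{proof}

\subsection{Couplings for log-concave measures (Theorems~\ref{thm:convex} and~\ref{thm:logconcave})}\label{sec:logconcave}

We will use the following known facts.

\begin{proposition}\label{prop:facts}
\leavevmode
\begin{enumerate}
\item[(i)] \textup{\cite{prekopa}} Convolutions and marginals of log-concave densities are log-concave.
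\item[(ii)] \textup{\cite{lv}} If $U$ is a real random variable with a log-concave density and $\E U^2\le1$, then $\PP(|U|>\tau)\le e^{1-\tau}$ for all $\tau\ge0$.
\item[(iii)] \textup{\cite{fradelizi,bm}} If $Y$ has a log-concave density $p$ on $\R^d$, then
\[
\log p(\E Y)\ge\E\log p(Y)\ge\log\|p\|_\infty-d .
\]
\item[(iv)] \textup{\cite{kls}} If the uniform distribution on a convex body in $\R^d$ is isotropic, then its radius is at most $\sqrt{d(d+2)}$.
\end{enumerate}
\end{proposition}

By Lemma~\ref{lem:sufficient}, our task is to prove an absorbing property.

\begin{lemma}\label{lem:absorb}
Let $\mu$ be isotropic and log-concave with compact support $K\subset\R^d$. For every integer $k\ge8\cdot10^4d$, the measure $\mu$ is $(m,t,b)$-absorbing with
\[
m=3k+1,\qquad t=\frac{k}{2\cdot10^4},\qquad b=44\cdot10^8\,(3k+1).
\]
\end{lemma}

The proof rests on four claims. To state them, put $\eps=10^{-8}$ and $c=10^{-4}$, and fix a continuous $g\ge0$ with $\int g\,d\mu=1$. The first claim trims the support.

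\begin{claim}\label{claim:trim}
There is a compact convex set $Q\subseteq K$ with $\mu(Q)\ge1-\eps$ such that $\rho=\mu(\,\cdot\mid Q)$ satisfies
\[
\int g(x)\,e^{\ip\xi x}\,d\rho(x)\le\frac1\eps\int e^{\ip\xi x}\,d\rho(x)\qquad\text{for all }\xi\in\R^d .
\]
\end{claim}

The measure $\rho$ is log-concave, and it is close to $\mu$. The second claim records the consequences that we need.

\begin{claim}\label{claim:onedim}
The measure $\rho$ has the following properties.
\begin{enumerate}
\item[(a)] Its mean $a$ satisfies $|a|\le1.1\,c$.
\item[(b)] $\int e^{\ip\xi x}\,d\rho(x)\le4$ whenever $|\xi|\le\frac12$.
\item[(c)] For every $y$ with $|y|\le c$ there is $\theta$ with $|\theta|\le\frac14$ such that the probability measure proportional to $e^{\ip\theta x}\rho(dx)$ has mean $y$.
\end{enumerate}
\end{claim}

For $L\ge2$, let $p_L$ be the density of a sum of $L$ independent samples from $\rho$. It is continuous and log-concave. Put $\psi_L=\log p_L$, with values in $[-\infty,\infty)$. The last two claims say that $\psi_L(z)$ changes slowly with $z$ and with $L$.

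\begin{claim}\label{claim:space}
If $|z|\le cL$, then $\psi_L(z)$ is finite, and
\[
\psi_L(z')\le\psi_L(z)+d+\tfrac14|z-z'|\qquad\text{for all }z'\in\R^d .
\]
\end{claim}

\begin{claim}\label{claim:time}
If $k\ge8d/c$ and $|s|\le ck/2$, then $\psi_k(s)-\psi_{2k}(s)\le k/2$.
\end{claim}

We prove Claims~\ref{claim:trim}, \ref{claim:space} and~\ref{claim:time} in Section~\ref{sec:claims}, and Claim~\ref{claim:onedim} in the appendix. Assuming them, we prove the lemma.

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Note that $t=ck/2\ge4d$. For $|s|\le t$ and $L\in\{k+1,\dots,2k\}$, define
\[
\delta_L(s)=\psi_{L-1}(s)-\psi_L(s),
\]
which is finite by Claim~\ref{claim:space}.

\textit{Slope}: The concave function $\psi_{L-1}$ is finite near $s$, so there is $\xi\in\R^d$ with
\begin{equation}\label{eq:tangent}
\psi_{L-1}(s-x)\le\psi_{L-1}(s)+\ip\xi x\qquad\text{for all }x\in\R^d .
\end{equation}
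We show that $|\xi|\le\frac12$. If $\xi\ne0$, put $z=s+t\xi/|\xi|$. Then $|z|\le2t\le c(L-1)$. Claim~\ref{claim:space} and \eqref{eq:tangent} give
\[
\psi_{L-1}(s)-d-\tfrac t4\;\le\;\psi_{L-1}(z)\;\le\;\psi_{L-1}(s)-t|\xi| .
\]
Hence $|\xi|\le\frac14+d/t\le\frac12$.

\textit{Conditioning}: Write $\rho$ also for the density of $\rho$. Let $(X_1,\dots,X_{L-1})$ have density
\[
\frac{\rho(x_1)\cdots\rho(x_{L-1})\,\rho(s-x_1-\dots-x_{L-1})}{p_L(s)},
\]
and let $X_L=s-X_1-\dots-X_{L-1}$. The points $X_1,\dots,X_L$ lie in $Q$, have sum $s$, and are exchangeable. By \eqref{eq:tangent}, their common density is
\[
\rho(x)\,\frac{p_{L-1}(s-x)}{p_L(s)}\;\le\;e^{\delta_L(s)}\,e^{\ip\xi x}\,\rho(x).
\]
Integrate this inequality against $1$ and against $g$, using Claims~\ref{claim:onedim}(b) and~\ref{claim:trim}. We obtain
\begin{equation}\label{eq:cost}
\delta_L(s)\ge-\log4\qquad\text{and}\qquad\E\sum_{i=1}^Lg(X_i)\le\frac{4e^{\delta_L(s)}}{\eps}\,L .
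\end{equation}

\textit{Choice of $L$}: The map $L\mapsto L'=3k+1-L$ permutes $\{k+1,\dots,2k\}$. By telescoping and Claim~\ref{claim:time},
\[
\sum_{L=k+1}^{2k}\big(\delta_L(s)+\delta_{L'}(0)\big)=\big(\psi_k(s)-\psi_{2k}(s)\big)+\big(\psi_k(0)-\psi_{2k}(0)\big)\le k .
\]
So some $L$ satisfies $\delta_L(s)+\delta_{L'}(0)\le1$. By the first part of \eqref{eq:cost}, each of the two terms is then at most $1+\log4$. By the second part, there are $L$ points with sum $s$ and $L'$ points with sum $0$ on which the total of $g$ is at most
\[
\frac{16e}{\eps}\,(L+L')\le44\cdot10^8\,(3k+1).
\]
These are the required $3k+1$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logconcave}]
Let $k=\lfloor n/(2\cdot10^{10})\rfloor$. Then $k\ge n/(4\cdot10^{10})\ge8\cdot10^4d$, so Lemma~\ref{lem:absorb} applies. We check the three conditions of Lemma~\ref{lem:sufficient}. First, $m=3k+1\le n/2$. Second, $b\le176\cdot10^8\,k\le n$. Third,
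\[
t\ge\frac{n}{8\cdot10^{14}}>10^{-15}n,\qquad\text{while}\qquad D+\sqrt{8nd}\le(1+\sqrt8)\,10^{-16}n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
After an affine map, the uniform distribution is isotropic. It is log-concave, and its radius is at most $2d$ by Proposition~\ref{prop:facts}(iv). So Theorem~\ref{thm:logconcave} applies.
\end{proof}

\subsection{Proofs of Claims~\ref{claim:trim}, \ref{claim:space} and~\ref{claim:time}}\label{sec:claims}

\begin{proof}[Proof of Claim~\ref{claim:trim}]
Choose $Q$ to maximize
\[
J(Q)=\mu(Q)-\eps\int_Qg\,d\mu
\]
among compact convex subsets of $K$. Since $\mu$ is absolutely continuous and $g$ is bounded, $J$ is continuous in the Hausdorff metric. So a maximizer exists by Blaschke's selection theorem. We have $\mu(Q)\ge J(Q)\ge J(K)=1-\eps$.

For $\tau>0$, let $H_\tau=\{x:e^{\ip\xi x}>\tau\}$. The set $Q\setminus H_\tau$ is compact and convex, or empty. In either case $J(Q\setminus H_\tau)\le J(Q)$, which says that
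\[
\eps\int_{Q\cap H_\tau}g\,d\mu\le\mu(Q\cap H_\tau).
\]
Integrating over $\tau>0$ and dividing by $\eps\,\mu(Q)$ proves the claim.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:space}]
Take $\theta$ from Claim~\ref{claim:onedim}(c) for $y=z/L$. The sum of $L$ independent samples from the tilted measure has mean $z$. Its density is proportional to $e^{\ip\theta{\cdot}}p_L$, which is log-concave. By Proposition~\ref{prop:facts}(iii), its value at $z$ is at least $e^{-d}$ times its maximum. Hence $\psi_L(z)$ is finite, and
\[
\psi_L(z)+\ip\theta z\ge\psi_L(z')+\ip\theta{z'}-d\qquad\text{for all }z' .
\]
The claim follows because $|\theta|\le\frac14$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:time}]
We first compare the maxima of $p_k$ and $p_{2k}$, using an argument of Cover and Zhang \cite{cz}. Let $Y$ and $Y'$ be independent with density $p_k$. Their average $Z$ has density $q(z)=2^dp_{2k}(2z)$. Then
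\[
\log\|q\|_\infty\ge\E\log q(Z)\ge\E\log p_k(Z)\ge\E\log p_k(Y)\ge\log\|p_k\|_\infty-d .
\]
The second step is the nonnegativity of relative entropy, the third is the concavity of $\log p_k$, and the fourth is Proposition~\ref{prop:facts}(iii). Thus $\max\psi_k\le\max\psi_{2k}+2d$.

The density $p_{2k}$ has mean $2ka$. By Proposition~\ref{prop:facts}(iii) and Claim~\ref{claim:space},
\[
\max\psi_{2k}\le\psi_{2k}(2ka)+d\le\psi_{2k}(s)+2d+\tfrac14|s-2ka| .
\]
Claim~\ref{claim:onedim}(a) gives $|s-2ka|\le2.7\,ck$. Combining these bounds,
\[
\psi_k(s)-\psi_{2k}(s)\le4d+ck\le k/2 .\qedhere
\]
\end{proof}

\section{Mixing general distributions}\label{sec:general}

We now drop all assumptions on the shape of the distribution. Write $\mu^{*q}$ for the law of a sum of $q$ independent samples from $\mu$.

\begin{theorem}\label{thm:general}
Let $\mu$ be a compactly supported probability measure on $\R^d$. Suppose that, for some $q\ge1$, the absolutely continuous part of $\mu^{*q}$ is nonzero. Then $\mu$ is $n$-mixable for all sufficiently large $n$.
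\end{theorem}

The case $d=q=1$ answers (Q2).

\begin{remark}[Both hypotheses are needed]
The exponential distribution is not $n$-mixable for any $n$, since $X_1$ is unbounded and the other variables are nonnegative. A Bernoulli distribution with irrational mean is not $n$-mixable for any $n$ either, since the sum is an integer.
\end{remark}

The hypothesis of the theorem implies that the support $S$ of $\mu$ is not contained in a hyperplane. So we may assume that $\mu$ is isotropic, with radius $D$.

\subsection{Absorption without log-concavity}

\begin{lemma}\label{lem:absorbgeneral}
Under the hypotheses of Theorem~\ref{thm:general}, there are a positive integer $m_0$ and numbers $t_0,b_0>0$ such that $\mu$ is $(m_0j,\,t_0j,\,b_0j)$-absorbing for all sufficiently large integers $j$.
\end{lemma}

\begin{proof}
Choose a bounded, integrable function $\sigma\ge0$, with positive integral, such that $\sigma(y)\,dy\le\mu^{*q}$. The convolution $\sigma*\sigma$ is continuous and nonzero. So it is at least some $\kappa>0$ on a closed ball with center $a$ and radius $r>0$. Put $\beta=\|\sigma\|_\infty/\kappa$, and fix a positive integer $w\ge|a|D$. These choices depend only on $\mu$. Now let $g\ge0$ be continuous with $\int g\,d\mu=1$.

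\textit{An adjustable block}: Let $|v-a|\le r$, and let $Y$ have density $\sigma(y)\sigma(v-y)/(\sigma*\sigma)(v)$. Then $Y$ and $v-Y$ have the same law, and this law is at most $\beta\mu^{*q}$. Given $Y$, draw $q$ points from the conditional law of $q$ independent samples of $\mu$ whose sum is $Y$. Draw $q$ more points in the same way with sum $v-Y$. Each of the $2q$ points has law at most $\beta\mu$. Consequently there are $2q$ points of $S$ with sum $v$ on which the total of $g$ is at most $2q\beta$.

\textit{A counterweight}: The measure $\mu'=(1-\ip ax/w)\,\mu$ is a probability measure with $\mu'\le2\mu$. Since $\mu$ is isotropic, $\mu'$ has mean $-a/w$. Draw $wj$ independent points from $\mu'$, and let $R$ be their sum. Then $\E|R+ja|^2\le wjD^2$, and the expected total of $g$ is at most $2wj$. By Markov's inequality, with probability at least $\frac14$ we have both $|R+ja|\le2D\sqrt{wj}$ and a total of $g$ of at most $4wj$. Fix such an outcome.

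\textit{Combining the two}: Let $j$ be so large that $2D\sqrt{wj}\le rj/2$, and let $|s|\le rj/2$. The vector $v=(s-R)/j$ satisfies
\[
|v-a|=\frac{|s-(R+ja)|}{j}\le r .
\]
Take the counterweight together with $j$ copies of a block with sum $v$. These points have sum $s$. This proves the lemma with $m_0=2q+w$, $t_0=r/2$ and $b_0=2q\beta+4w$.
\end{proof}

\subsection{Couplings for large $n$ (Theorem~\ref{thm:general})}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Lemma~\ref{lem:absorbgeneral} with $j=\lfloor n/\max(2m_0,b_0)\rfloor$. Then $m_0j\le n/2$ and $b_0j\le n$. The quantity $t_0j$ grows linearly in $n$, so it exceeds $D+\sqrt{8nd}$ for all large $n$. Lemma~\ref{lem:sufficient} completes the proof.
\end{proof}

Allowing $q>1$ covers distributions on curves and surfaces. This gives the application to quadrature mentioned in the introduction.

\begin{corollary}\label{cor:quadrature}
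Let $\Omega\subset\R^p$ be a convex body, and let $\mathcal F$ be a finite-dimensional space of continuously differentiable functions on a neighborhood of $\Omega$. For all sufficiently large $n$ there are random points $X_1,\dots,X_n$, each uniform on $\Omega$, such that almost surely
\[
\frac1n\sum_{i=1}^n\varphi(X_i)=\frac1{\operatorname{vol}(\Omega)}\int_\Omega\varphi(x)\,dx\qquad\text{for all }\varphi\in\mathcal F .
\]
\end{corollary}

\begin{proof}
Choose $\varphi_1,\dots,\varphi_d\in\mathcal F$ so that $1,\varphi_1,\dots,\varphi_d$ is a basis for the span of $1$ and $\mathcal F$, as functions on $\Omega$. We may assume that $d\ge1$. Put $\Phi=(\varphi_1,\dots,\varphi_d)$, and let $\mu$ be the law of $\Phi(X)$ for $X$ uniform on $\Omega$.

The partial derivatives of $\Phi$ at interior points of $\Omega$ span $\R^d$, since otherwise a nontrivial combination of the $\varphi_i$ would be constant. So the map $(x_1,\dots,x_d)\mapsto\sum_i\Phi(x_i)$ has rank $d$ at some interior point of $\Omega^d$. Near that point it is a submersion, and hence $\mu^{*d}$ has a nonzero absolutely continuous part.

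For large $n$, Theorem~\ref{thm:general} gives $Z_1,\dots,Z_n$ with law $\mu$ and constant sum. This constant is $n\,\E\Phi(X)$. Draw $X_i$ from the conditional law of $X$ given $\Phi(X)=Z_i$.
\end{proof}

\section{Remarks \& Open Problems}\label{sec:remarks}

Let $N(d)$ be the least integer such that the uniform distribution on every convex body in $\R^d$ is $n$-mixable for all $n\ge N(d)$. We have shown that $N(d)$ is finite, and that
\[
d+1\le N(d)\le10^{32}d .
\]
We made no attempt to optimize the constant. We conjecture that $N(d)=d+1$, and we cannot prove this even for $d=2$. One reason to expect it is the classical inclusion $-K\subseteq dK$ for a convex body with centroid at the origin, which shows that the obstruction from the support disappears at $n=d+1$. Our method cannot reach this value, because it spends a constant multiple of $d$ points on absorption alone.

The couplings in \cite{bej} allow unequal weights, provided that no single weight is too large. It is natural to ask for the same here. Given a convex body with centroid at the origin and positive weights $\lambda_i$ with sum one and $\max_i\lambda_i\le1/(d+1)$, are there uniform points $X_i$ with $\sum_i\lambda_iX_i=0$? We do not know the answer even when $1/(d+1)$ is replaced by a small multiple of $1/d$.

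Finally, the couplings in \cite{bej} can be sampled in linear time, whereas ours come from a separation argument. It would be useful to have an algorithm that samples $O(d)$ uniform points with constant sum, up to a given accuracy, from a membership oracle for the body.

\appendix
\section{One-dimensional estimates}

\begin{proof}[Proof of Claim~\ref{claim:onedim}]
Fix a unit vector $u$, and put $U(x)=\ip ux$. Under $\mu$, the variable $U$ is log-concave with mean $0$ and variance $1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:outside}
\int_{K\setminus Q}|U|\,d\mu\le\sqrt\eps=c .
\end{equation}

(a) Since $\int U\,d\mu=0$, inequality \eqref{eq:outside} gives $|\ip ua|\le c/(1-\eps)\le1.1\,c$.

(b) By Proposition~\ref{prop:facts}(ii),
\[
\int e^{|U|/2}\,d\mu\le e^{1/2}+\int_1^\infty\tfrac12e^{\tau/2}e^{1-\tau}\,d\tau=2e^{1/2}<3.3 .
\]
Since $\rho\le\mu/(1-\eps)$, the corresponding integral for $\rho$ is at most $4$. Now take $u$ parallel to $\xi$.

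(c) Proposition~\ref{prop:facts}(ii) also gives
\[
\int U^4\,d\mu\le1+\int_1^\infty4\tau^3e^{1-\tau}\,d\tau=65 .
\]
By H\"older's inequality, $1=\int U^2\,d\mu\le(\int|U|\,d\mu)^{2/3}(\int U^4\,d\mu)^{1/3}$. So $\int|U|\,d\mu\ge1/\sqrt{65}$. As $U$ has mean zero, \eqref{eq:outside} yields
\[
\int U_+\,d\rho\ge\frac1{2\sqrt{65}}-c\ge\frac1{20},\qquad\text{and hence}\qquad\int U_+^2\,d\rho\ge\frac1{400}.
\]
Let $\Lambda(\theta)=\log\int e^{\ip\theta x}\,d\rho(x)$. The inequality $e^v\ge1+v+v_+^2/2$ holds for all real $v$. Applying it with $v=U/4$ and using (a), we get
\[
e^{\Lambda(u/4)}\ge1-\frac{1.1\,c}4+\frac1{12800}>1+5\cdot10^{-5}>e^{c/4}.
\]
So, for $|y|\le c$, the smooth function $\Lambda(\theta)-\ip\theta y$ is positive on the sphere $|\theta|=\frac14$. It vanishes at $\theta=0$, and therefore attains its minimum over the ball $|\theta|\le\frac14$ at an interior point. At that point $\nabla\Lambda(\theta)=y$, and $\nabla\Lambda(\theta)$ is the mean of the tilted measure.
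\end{proof}

\end{document}
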